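\documentclass[runningheads]{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage[breaklinks]{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Sk}{\mathcal{S}}

\title{Hardness of One-Dimensional $k$-Means for All $k$ and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\allowdisplaybreaks

\begin{document}

\pagestyle{plain}
\maketitle

\begin{abstract}
Given $n$ sorted points on a line, we study the problem of computing
their \emph{cost curve} $\OPT_1,\ldots,\OPT_n$, where $\OPT_k$ is the
cost of an optimal $k$-means clustering. Wu~[J.~Algorithms~1991]
computes the first $K$ values in $\Oh(nK)$ time, and any single value
can now be found in $\Oh(n\log n)$ time. Gr{\o}nlund et
al.~[arXiv~2017] asked whether the whole curve can be computed in
$n\log^{\Oh(1)}n$ time. We show that, under standard hypotheses, it
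cannot. First, for weighted points we prove that Wu's algorithm is
essentially optimal: under the 3SUM hypothesis the first $K=n^{\alpha}$
values require $(nK)^{1-o(1)}$ time for every $\alpha\in(0,1]$, so the
whole curve requires $n^{2-o(1)}$ time. For arbitrary Monge costs we
obtain an unconditional bound of $\Omega(nK)$. Second, for unweighted
points we prove, under the min-plus convolution hypothesis, that the
first $3\sqrt{n}$ values already require $n^{3/2-o(1)}$ time, again
matching Wu's bound. All of our instances consist of $\Oh(\log n)$-bit
integers. Finally, we apply these results to range queries with a fixed
number of clusters, and improve an $\Omega(n^{3/2})$ bound of Axiotis
and Tzamos~[ICALP~2019] for Monge graphs to a tight $\Omega(n^2)$.
\end{abstract}

\section{Introduction}

Cutting a sequence into $k$ intervals of minimum total cost is one of
the basic uses of dynamic programming. Perhaps its best known instance
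is \emph{one-dimensional $k$-means}, also called optimal scalar
quantization: given $n$ sorted and possibly weighted points on a line,
place $k$ centres so as to minimize the weighted sum of the squared
distances from the points to their nearest centres. We write $\OPT_k$
for this minimum. Wu~\cite{W91} showed that the costs of the intervals
have the Monge property, and used matrix searching to compute
$\OPT_1,\ldots,\OPT_K$ in $\Oh(nK)$ time.

If only one value is needed then much faster algorithms exist. The task
is then to find a shortest $k$-link path in a Monge graph. Following
work by Aggarwal, Schieber and Tokuyama~\cite{AST94},
Schieber~\cite{S98}, and Wan~\cite{W24}, this was recently done in
$\Oh(n\log n)$ time by Chi and Lian~\cite{CL26}. However, the number of
clusters is often not known in advance, and is chosen by looking at how
$\OPT_k$ decreases with $k$. None of these faster algorithms produces
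that information.

In this paper we study the \emph{cost curve} $\OPT_1,\ldots,\OPT_n$.
Since $\OPT_n=0$, knowing the curve is the same as knowing the
\emph{gains} $\OPT_k-\OPT_{k+1}$. Gr{\o}nlund, Larsen, Mathiasen,
Nielsen, Schneider and Song~\cite[Section~2.4]{G17} observed that the
gains form a linear space data structure, from which an optimal
clustering for any $k$ can be reported in $\Oh(n)$ time. The best
construction time they knew was $\Oh(n^2)$, and they posed the open
problem of computing the gains in $n\log^{\Oh(1)}n$ time. We are aware
of no later improvement, and of no superlinear lower bound. The closest
result is by Axiotis and Tzamos~\cite{AT19}, who showed that shortest
$k$-link paths from one source to all targets of an arbitrary Monge
graph require $\Omega(n^{3/2})$ time. A bound for arbitrary Monge graphs
does not carry over to $k$-means, where the input has only $\Oh(n)$
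numbers.

There was some reason to hope for a positive answer. The $k$-cover
problem asks for $k$ disjoint segments of an array with the largest
total sum, and is also a Monge problem (see Appendix~\ref{app:covers}).
Gawrychowski and Nicholson~\cite{GN14} computed all of its gains in
linear time. They start from the observation of
Cs\H{u}r\"os~\cite{C04} that one \emph{transformation} turns an optimal
solution for $k$ into an optimal solution for $k+1$. They then arrange
the transformations in a tree, ordered by their gains, which describes
the optimum for every $k$ at once. We instead prove a lower
bound. We design a point set whose optimal clusterings are generated by
two chains of transformations with known gains. This lets us predict the
optimum for many values of $k$, and so use $k$ to choose which of many
questions the point set answers.

We begin with weighted points, which is the setting of Wu's paper. In
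Section~\ref{sec:weighted} we show that, under the 3SUM hypothesis, the
first $K=n^\alpha$ values of the curve require $(nK)^{1-o(1)}$ time, for
every fixed $\alpha\in(0,1]$. Thus, the whole curve is essentially as
expensive as $n$ unrelated instances. The two chains of transformations
lie at the two ends of the point set. Between them we place very light
points representing three sets $X$, $Y$ and $Z$, in such a way that each
value of $k$ selects one $z\in Z$ and reveals its distance from $X+Y$. A
simple version of the construction gives an unconditional bound of
$\Omega(nK)$ for Monge graphs.

The question in~\cite{G17} is stated for unweighted points, and our
weights are too large to be replaced by repeated points. In
Section~\ref{sec:unweighted} we therefore give a second reduction. It
shows that, under the min-plus convolution hypothesis, the first
$3\sqrt n$ values require $n^{3/2-o(1)}$ time without any weights. As in
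the lower bound of~\cite{GN14}, we control the optimum by prescribing
the partial sums of the input. We also pad the array with prohibitive
entries, as is done for maximum-sum segments~\cite{CC07,GN14}. The new
observation is that different values of $k$ read the same array with
different strides.

Lastly, in Section~\ref{sec:application} we draw consequences for data
structures. The same bounds apply when $k$ is fixed and the queries are
ranges, or even just prefixes, of the point set. We also raise the bound
of Axiotis and Tzamos to $\Omega(n^2)$, which is optimal.

\section{Notation and Definitions}

A \emph{point set} consists of distinct coordinates $x_1<\cdots<x_n$
with positive weights $w_1,\ldots,w_n$. It is \emph{unweighted} if all
weights are $1$. We define
\[
\OPT_k=\min_{c_1,\ldots,c_k\in\mathbb{R}}\ \sum_{i=1}^n w_i\min_j\,(x_i-c_j)^2 .
\]
A \emph{cluster} is a nonempty set of consecutive points. Its
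\emph{mass} is $\sum w_i$, its \emph{centroid} is $c=\sum w_ix_i/\sum
w_i$, and its \emph{cost} is $\sum w_i(x_i-c)^2$. A \emph{clustering} is
a partition into clusters, and its cost is the sum of their costs. It is
well known that $\OPT_k$ is the least cost of a clustering with at most
$k$ clusters, or equivalently with exactly $k$~\cite{G17,W91}.

A \emph{Monge graph} has vertices $0,\ldots,n$ and a \emph{link} of
weight $w(i,j)$ from $i$ to $j$ for all $i<j$, such that
\[
w(i,j)+w(i',j')\le w(i,j')+w(i',j)\qquad\text{for all } i<i'<j<j'.
\]
We write $f(k)$ for the least weight of a path from $0$ to $n$ with
exactly $k$ links. An algorithm accesses the graph by \emph{probing} one
weight at a time.

For point sets we use the word-RAM with $\Theta(\log n)$-bit words. An
input of size $n$ is \emph{$c$-bounded} if it consists of integers of
absolute value at most $n^c$. Since $\OPT_k$ may have a very large
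denominator, \emph{computing} it will mean finding it to within an
additive error of $1$. This only makes our lower bounds stronger.

\section{Preliminary Results}

We use two standard problems. In \emph{3SUM}~\cite{GO95} we are given
three sets $X$, $Y$, $Z$ of $n$ integers, and must decide whether
$x+y=z$ for some $x\in X$, $y\in Y$, $z\in Z$. In \emph{min-plus
convolution}~\cite{CMWW19,KPS17} we are given two arrays $X$, $Z$ of $n$
integers, and must compute $\min_{i+l=j}(X[i]+Z[l])$ for every $j$. For
each problem, the \emph{hypothesis} is that for every $\varepsilon>0$
there is a $c$ such that $c$-bounded inputs cannot be solved in
$\Oh(n^{2-\varepsilon})$ time.\footnote{Our reductions are
deterministic. If the hypotheses are assumed for bounded-error
randomized algorithms, then our conclusions hold for such algorithms
too, after repeating each call $\Oh(\log n)$ times.}

We need the decision version of min-plus convolution. A \emph{negative
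triple} of arrays $X[0..n-1]$, $Y[0..2n-2]$, $Z[0..n-1]$ is a triple
$(i,i+l,l)$ with $X[i]+Y[i+l]+Z[l]<0$. Up to signs and padding,
detecting one is the problem \textsc{MaxConv UpperBound}
of~\cite{CMWW19}.

\begin{lemma}[\cite{CMWW19}]
\label{lem:decision}
Under the min-plus convolution hypothesis, for every $\varepsilon>0$
there is a $c$ such that a negative triple in $c$-bounded arrays cannot
be detected in $\Oh(n^{2-\varepsilon})$ time.
\end{lemma}

We also need the following self-reduction of 3SUM.

\begin{lemma}[Based on~\cite{LVWW16}]
\label{lem:split}
Let each of the sorted sets $X$, $Y$, $Z$ be cut into $t$ consecutive
blocks. In $\Oh(t^2\log t)$ time we can list $\Oh(t^2)$ triples of
blocks which together contain every solution of $x+y=z$.
\end{lemma}

\begin{proof}
We list the triples $(X_i,Y_j,Z_l)$ with $\min X_i+\min Y_j\le\max Z_l$
and $\max X_i+\max Y_j\ge\min Z_l$, using binary search for each
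$(i,j)$. If $(i,j,l)$ satisfies the second inequality, then
$(i+s,j+s,l-s)$ violates the first for every $s\ge1$. Hence, each of the
$\Oh(t^2)$ diagonals of this form contributes at most one triple. \qed
\end{proof}

Finally, we record how a cluster reacts to additional points.

\begin{lemma}
\label{lem:add}
Suppose that points $x_i$ with weights $w_i$ are added to a cluster of
mass $m$ and centroid $c$. Then its cost increases by
\[
\sum w_i(x_i-c)^2-\frac{\tau^2}{m+\sum w_i}\ \ge\ 0,
\qquad\text{where }\tau=\sum w_i(x_i-c).
\]
\end{lemma}

\begin{proof}
For any $c$, the cost of a cluster equals $\sum w(x-c)^2-(\sum
w(x-c))^2/\sum w$, with the sums taken over its points. The old points
contribute their old cost to the first sum, and zero to the second. The
inequality follows from the Cauchy--Schwarz inequality. \qed
\end{proof}

We call the first term in Lemma~\ref{lem:add} the \emph{distance term},
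and $\tau$ the \emph{moment} of the added points.

\section{\label{sec:weighted}Lower Bound for Weighted Points}

We first treat arbitrary Monge graphs, where the argument is short. We
then imitate the hard graph with a weighted point set.

\subsection{\label{sec:monge}Arbitrary Monge Graphs}

Let $n\ge8$ and $4\le K\le n$, and set $h=\min\{\lfloor
K/2\rfloor-1,\lfloor n/4\rfloor\}$. Call the vertices
$h+1,\ldots,n-h-1$ \emph{middle} vertices. Define $g_v=g_{n-v}=h+1-v$
for $1\le v\le h$, and $g_v=0$ for middle vertices. With $\Lambda=2n^3$,
let
\begin{equation}
\label{eq:monge}
w(i,j)=\Lambda\Big(\sum_{i<v<j}g_v+n^2\,[\,i\le h\text{ and }j\ge n-h\,]\Big)
+(j-i)^2+2j(n-j).
\end{equation}
The sum over $v$ and the last term satisfy the Monge inequality with
equality. The indicator satisfies it as well, and $(j-i)^2$ satisfies it
with a slack of $2(i'-i)(j'-j)\ge2$. Thus, the graph is Monge, and it
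remains Monge if any one weight is lowered by $1$.

\begin{lemma}
\label{lem:ties}
For $1\le a\le h$, the shortest paths with $2a+2$ links are exactly the
paths $(0,1,\ldots,a,v,n-a,\ldots,n)$, where $v$ is any middle vertex.
\end{lemma}

\begin{proof}
The last two terms of~(\ref{eq:monge}) contribute between $0$ and $n^3$
to any path, so a shortest path minimizes the coefficient of $\Lambda$.
There it pays $g_v$ for each skipped vertex $v$, and $n^2>\sum_v g_v$ if
it skips the entire middle. Its $2a+1$ inner vertices are therefore one
middle vertex $v$, and the $2a$ vertices with the largest values of $g$.
The terms involving $v$ add up to
$(v-a)^2+(n-a-v)^2+2v(n-v)=a^2+(n-a)^2$, which does not depend on $v$.
\qed
\end{proof}

Lowering $w(a,v)$ by $1$ therefore changes $f(2a+2)$. An algorithm that
is correct with probability $2/3$ on both graphs must probe this weight
with probability at least $1/3$. There are $h(n-2h-1)=\Omega(nK)$ pairs
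$(a,v)$, which gives the following theorem:

\begin{theorem}
\label{thm:monge}
For $4\le K\le n$, computing $f(1),\ldots,f(K)$ in a Monge graph
requires $\Omega(nK)$ probes, even for bounded-error randomized
algorithms.
\end{theorem}

\subsection{From Monge Graphs to Point Sets}

In Lemma~\ref{lem:ties}, two more links cause one transformation at each
end of the path, and the effects of the two on the middle cancel. Two
difficulties arise when we try to do the same with points:
\begin{enumerate}
\item The transformations cut off one vertex at a time. The obvious way
  to make a clustering do this is to use exponentially distant outliers,
  but we only have $\Oh(\log n)$ bits per point.
\item An algorithm can read the entire point set. The middle must
  therefore pose a computationally hard question.
\end{enumerate}

The first difficulty is resolved by the next lemma, which we prove in
Section~\ref{sec:skeleton}.

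\begin{lemma}
\label{lem:skeleton}
Given $N\ge4$, we can compute in $N^{\Oh(1)}$ time a rational point set
$\Sk$, called the \emph{skeleton}, a number $\mu\in(0,1)$ with
$1/\mu=N^{\Oh(1)}$, and numbers $k_a$, $m_a$, $c_a$ and
$\OPT_{k_a}(\Sk)$ for $1\le a\le N$, such that:
\begin{enumerate}
\item $\Sk$ has $\Oh(N\log N)$ points, with coordinates in $[-5,5]$ and
  weights in $[\mu,1]$. Its points in $[-4,4]$ are the five
  \emph{anchors} $-4,-2,0,2,4$, each of weight~$1$.
\item $k_a=\Oh(N\log N)$, $c_1<5$, and $c_a-c_{a+1}\ge\mu$ for all $a$,
  where $c_{N+1}=4$.
\item \label{enum:stable}Consider any clustering of $\Sk$ with at most
  $k_a$ clusters and cost at most $\OPT_{k_a}(\Sk)+\mu$. It has exactly
  $k_a$ clusters. The anchors $-2,0,2$ are singleton clusters, and the
  clusters of $-4$ and $4$ have mass $m_a$ and centroids $-c_a$ and
  $c_a$.
\end{enumerate}
\end{lemma}

\subsubsection{Adding the Light Points:}

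Let $U$ be a positive integer, and suppose that we are given sets of
integers
\begin{align*}
X&=\{x_1<\cdots<x_B\}\subseteq(U,2U],\qquad
Y=\{y_1<\cdots<y_B\}\subseteq(U,2U],\\
Z&=\{z_1>\cdots>z_{N'}\}\subseteq(2U,4U],
\end{align*}
where $N'\le N$. Set $x_0=y_0=z_{N'+1}=0$, and let $\delta=\mu/(CU^3)$
for a sufficiently large absolute constant $C$. We add the following
\emph{light} points to the right half of the skeleton:
\begin{enumerate}
\item For $1\le b\le N'$, a \emph{selector} at
  $d_b=1+(c_b+c_{b+1})/4$, of weight $\delta(z_b-z_{b+1})/(d_b-2)$.
  Since $3<d_b<3.5$, this weight is at least $\delta/2$.
\item For $1\le i\le B$, a \emph{slider} at $1+\beta_i$, of weight
  $\delta(y_i-y_{i-1})$, where
  $\beta_i=\delta(3y_i+3y_{i-1}-2y_B)/4$. Note that $\beta_i$ increases
  with $i$, and $|\beta_i|=\Oh(\delta U)$.
\end{enumerate}
The left half receives the mirror image of these points, with $X$ in
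place of $Y$. The total weight of the light points is $\Oh(\delta U)$.

Informally, as $a$ grows the centroid $c_a$ moves inwards, and takes the
selectors one by one from the anchor $2$. Those that remain have moment
exactly $\delta z_a$. The cuts through the two groups of sliders choose
$x$ and $y$.

\begin{lemma}
\label{lem:light}
For $1\le a\le N'$, the resulting point set satisfies
\[
\Big|\OPT_{k_a}-e_a-\delta^2\min_{x\in X\cup\{0\},\ y\in Y\cup\{0\}}(x+y-z_a)^2\Big|
\le\frac{\delta^2}{10},
\]
where all the numbers $e_a$ can be computed from the input and the data
of Lemma~\ref{lem:skeleton} with $\Oh(B+N)$ arithmetic operations.
\end{lemma}

\begin{proof}
Using the optimal centres of the skeleton shows that
$\OPT_{k_a}\le\OPT_{k_a}(\Sk)+\Oh(\delta U)\le\OPT_{k_a}(\Sk)+\mu$. Take
an optimal clustering and delete the light points. This does not
increase the cost, so Item~\ref{enum:stable} of Lemma~\ref{lem:skeleton}
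applies to the result. In particular no cluster has disappeared, so each
light point was in the cluster of one of its two neighbouring anchors.
The skeleton parts of these five clusters have known masses and
centroids. Hence, $\OPT_{k_a}-\OPT_{k_a}(\Sk)$ is the least total
increase given by Lemma~\ref{lem:add}, over all choices of one cut in
each of the four groups of light points.

Consider the selectors on the right; the left side is symmetric. We have
\[
(d_b-2)^2-(d_b-c_a)^2=(c_a-2)\Big(\frac{c_b+c_{b+1}}{2}-c_a\Big).
\]
This is at most $-\mu$ for $b\ge a$, and at least $\mu$ for $b<a$. So
the distance term is minimized by giving the anchor $2$ exactly the
selectors $b\ge a$, and any other choice adds at least $\delta\mu/2$.
All terms involving moments are $\Oh(\delta^2U^2)$, and so is the
variation in the distance terms of the sliders. Since
$\delta^2U^2\le\delta\mu/C$, the selectors are assigned as stated. Their
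moment about the anchor $2$ is $\sum_{b\ge a}\delta(z_b-z_{b+1})=\delta
z$, where $z=z_a$. Their distance terms, and the increases for the
clusters of $-4$ and $4$, now depend only on $a$.

Suppose that the first $i$ sliders on the right join the anchor $0$,
where $0\le i\le B$, and write $y=y_i$. Define $x$ in the same way on
the left. Since $(1+\beta)^2-(1-\beta)^2=4\beta$, the distance term of
the right sliders exceeds its value for $i=0$ by
\[
\sum_{t=1}^{i}4\beta_t\,\delta(y_t-y_{t-1})=\delta^2(3y^2-2y_By).
\]
Up to an error of $\Oh(\delta^2U^2)$, the moments about the anchors
$-2$, $0$ and $2$ are
\[
-\delta(z+x-x_B),\qquad\delta(y-x),\qquad\delta(z+y-y_B).
\]
The three denominators in Lemma~\ref{lem:add} are $1+\Oh(\delta U)$.
Thus, up to an error of $\Oh(\delta^3U^3)$, the part of the cost that
depends on $x$ and $y$ is $\delta^2$ times
\begin{align*}
&3x^2-2x_Bx+3y^2-2y_By-(z+x-x_B)^2-(y-x)^2-(z+y-y_B)^2\\
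&\qquad=(x+y-z)^2-z^2-(z-x_B)^2-(z-y_B)^2 .
\end{align*}
The error is at most $\delta^2/10$, because $\delta U^3\le1/C$. We let
$e_a$ be the sum of all terms that do not depend on $x$ and $y$. It
takes $\Oh(1)$ operations to evaluate, given the distance terms of the
sliders for $x=y=0$, and the prefix sums of $w$, $wd$ and $wd^2$ over
the selectors, where $w$ is the weight and $d$ the coordinate. \qed
\end{proof}

Since $z_a>2U$, choosing $x=0$ or $y=0$ never gives $x+y=z_a$. The
minimum in Lemma~\ref{lem:light} is therefore $0$ if $z_a\in X+Y$, and
at least $1$ otherwise. This gap survives rounding: in
Appendix~\ref{app:rounding} we check that the point set can be replaced,
in time linear in its size $n$, by one consisting of integers bounded by
$(nU)^{\Oh(1)}$.

\subsubsection{Solving 3SUM:}

The skeleton is slow to compute, but it does not depend on the input. We
therefore compute a small one, and use it many times.

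\begin{theorem}
\label{thm:weighted}
Assume the 3SUM hypothesis. For every $\alpha\in(0,1]$ and
$\varepsilon>0$ there is a $c$ such that, for $K=\lceil n^\alpha\rceil$,
no algorithm computes $\OPT_1,\ldots,\OPT_K$ for $c$-bounded weighted
point sets in $\Oh((nK)^{1-\varepsilon})$ time.
\end{theorem}

\begin{proof}
Suppose that such an algorithm exists for every $c$, and consider a 3SUM
instance of size $s$ with polynomially bounded entries. Let $c_0\ge2$ be
an absolute constant such that Lemma~\ref{lem:skeleton} takes
$\Oh(N^{c_0})$ time. Set $B=\lceil s^{1/c_0}\rceil$ and $N=\lfloor
B^\alpha/\log^2B\rfloor$, and compute the skeleton in $\Oh(s)$ time. Pad
the three sets with elements that occur in no solution, so that their
size is divisible by $B$. After translating them, we have
$X,Y\subseteq(U,2U]$ and $Z\subseteq(2U,4U]$ for some $U=s^{\Oh(1)}$.

We apply Lemma~\ref{lem:split} with blocks of size $B$, and then cut
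each block of $Z$ into pieces of size at most $N$. This gives
$\Oh(s^2/(BN))$ subproblems. For each of them we build the point set of
Lemma~\ref{lem:light}. It has $n\ge2B$ points, with $n=\Oh(B)$, and
after rounding its entries are $n^{\Oh(1)}$. For large $B$ we have
$k_a=\Oh(N\log N)\le B^\alpha\le K$, so one call to the algorithm
decides the subproblem. The time spent on all subproblems is
\[
\Oh\Big(\frac{s^2}{BN}\big(B^{(1+\alpha)(1-\varepsilon)}+B\big)\Big)
=\Oh\big(s^2(B^{-\varepsilon}+B^{-\alpha})\log^2B\big),
\]
and this bound also covers sorting and Lemma~\ref{lem:split}. It is
$\Oh(s^{2-\varepsilon'})$ for an $\varepsilon'>0$ that depends only on
$\alpha$ and $\varepsilon$, which contradicts the hypothesis. \qed
\end{proof}

\section{\label{sec:skeleton}Constructing the Skeleton}

We now prove Lemma~\ref{lem:skeleton}. Outside the anchors we place a
geometric progression with ratio $q=1-1/N$. Its optimal clusterings are
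complicated, but we do not need to describe them. We only show that,
once there are enough clusters, each arises from the previous one by the
same transformation. Throughout we use the bounds $1-q^2\ge1/N$ and
$1/4\le q^N\le1/e$.

We first study an idealized problem on the unit weight points
$q^0,q^1,q^2,\ldots$, which converge to an anchor at $0$. Let
$E_0=1/(1-q^2)\in[2,N]$, and let $E=E_0-\eta$ for a parameter
$\eta\in[0,1]$. A \emph{$j$-solution} consists of an integer $p\ge0$,
called its \emph{reach}, and a clustering of $q^0,\ldots,q^{p-1}$ with
at most $j$ clusters. Its cost is the cost of this clustering plus
$Eq^{2p}$. For $\eta=0$, the last term is the cost of serving all the
remaining points from the anchor. Let $G(j)$ be the infimum of the costs
of $j$-solutions.

To \emph{transform} a solution, we multiply all of its points by $q$,
and add the singleton cluster $\{q^0\}$. This turns a $j$-solution into
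a $(j+1)$-solution, increases the reach by one, and multiplies the cost
by $q^2$. Let
\[
J=\lceil 2N\ln N\rceil\qquad\text{and}\qquad g=q^{2J}/(2N^3).
\]

\begin{lemma}
\label{lem:transform}
For every $\eta\in[0,1]$ the following hold:
\begin{enumerate}
\item \label{enum:back}For $a\ge0$, every $(J+a)$-solution of cost less
  than $q^{2a}/(2N^2)$ arises from a $J$-solution by $a$
  transformations.
\item \label{enum:size}$Ng\le G(J)\le1/(4N^2)$.
\item \label{enum:geom}$G(j)\ge q^{2(j-J)}G(J)$ for all $j\ge0$, with
  equality for $j\ge J$.
\end{enumerate}
\end{lemma}

\begin{proof}
A solution with reach $0$ costs $E\ge1$, and a cluster containing both
$q^0$ and $q^1$ costs at least $(1-q)^2/2=1/(2N^2)$. So a
$(j+1)$-solution of cost less than $1/(2N^2)$ contains the singleton
$\{q^0\}$, and is a transformed $j$-solution. Item~\ref{enum:back}
follows by induction. We also obtain
\[
\min\{1/(2N^2),\,q^2G(j)\}\le G(j+1)\le q^2G(j).
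\]
Since $G(0)=E\in[1,N]$, this gives $q^{2j}/(2N^2)\le G(j)\le Nq^{2j}$.
Item~\ref{enum:size} follows because $q^{2J}\le N^{-4}$ and $N\ge4$. For
$j\le J$, Item~\ref{enum:geom} follows from $G(j+1)\le q^2G(j)$. For
$j=J+a$, the same inequality gives $G(j)\le q^{2a}G(J)\le
q^{2a}/(4N^2)$, and then Item~\ref{enum:back} gives equality. \qed
\end{proof}

Next we show that only $\Oh(N\log N)$ points matter. Let $r$ be the
least integer with $q^r\le g/(4N)$. Since $1/g=N^{\Oh(1)}$, we have
$r=\Oh(N\log N)$.

\begin{lemma}
\label{lem:reach}
For every $\eta\in[0,1]$, some $J$-solution with reach at most $r$ has
cost $G(J)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:transform} we have $G(J-1)-G(J)\ge(q^{-2}-1)G(J)\ge
g$. Consider a $J$-solution with cost less than $G(J)+g/2$ and reach
$p>r$. Let $c$ be the centroid of the cluster containing $q^{p-1}$.
Lowering the reach from $i+1$ to $i$ raises the last term of the cost by
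$E(1-q^2)q^{2i}\le q^{2i}$. The cost of the cluster is $\sum
q^{2i}-c\sum q^i$, summed over its points. Hence, removing the whole
cluster gives a $(J-1)$-solution whose cost is larger by at most $c\sum
q^i\le cN$. It follows that $cN>g/2$, and so $c>2q^r\ge2q^{p-1}$.

Now remove only the point $q^{p-1}$. The cost of its cluster drops by at
least $(c-q^{p-1})^2>q^{2(p-1)}$, so the solution improves. We can
repeat this until the reach is $r$. There are finitely many solutions
with reach at most $r$, so one of them attains the infimum. \qed
\end{proof}

Both ends of the skeleton must choose the same reach, so we have to rule
out near ties. We do this by choosing $\eta$, in the spirit of the
isolation lemma~\cite{MVV87}. Let
\[
\kappa=\frac{q^{2r}}{2N(r+1)},\qquad
m=\min\{i: q^i\le\kappa/1000\},\qquad
\zeta=\frac{\kappa}{1000\,m}.
\]
Then $\kappa\le g/N$, $r+N<m=\Oh(N\log N)$, and $1/\zeta=N^{\Oh(1)}$.

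\begin{lemma}
\label{lem:isolate}
In $N^{\Oh(1)}$ time we can find $\eta\in[\zeta,2\zeta]$ and $p_0\le r$
such that, for $1\le a\le N$, every $(J+a)$-solution of cost less than
$G(J+a)+\zeta\kappa/16$ has reach $p_0+a$.
\end{lemma}

\begin{proof}
For each of the $r+2$ parameters $\zeta(1+t/(r+1))$, where $0\le t\le
r+1$, we find an optimal $J$-solution with reach at most $r$. This is
done by dynamic programming on rationals of $N^{\Oh(1)}$ bits. Two
parameters $\eta_1<\eta_2$ give the same reach $p_0$. Since the best
clustering for a given reach does not depend on the parameter, one
solution is optimal for both. We set $\eta=(\eta_1+\eta_2)/2$.

The excess cost of any other $J$-solution over this one is a linear
function of the parameter, and is nonnegative at $\eta_1$ and $\eta_2$.
If its reach is $p\ne p_0$, then the slope has absolute value
$|q^{2p}-q^{2p_0}|\ge q^{2r}/N$. The excess at $\eta$ is then at least
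$(q^{2r}/N)\cdot\zeta/(2(r+1))=\zeta\kappa$.

Since $q^{2a}\ge1/16$, a $(J+a)$-solution as in the statement costs less
than $q^{2a}(G(J)+\zeta\kappa)\le q^{2a}/(2N^2)$. By
Lemma~\ref{lem:transform} it arises by $a$ transformations from a
$J$-solution of cost less than $G(J)+\zeta\kappa$, which must have reach
$p_0$. \qed
\end{proof}

It remains to realize the idealized problem. The parameter $\eta$ will
be the effect of giving the anchor a finite weight. Let $M=N^2/\eta$. We
take the five anchors, each of weight $M$, together with the unit weight
points $\pm(4+q^i)$ for $0\le i<m$. Fix $1\le a\le N$, and set $j=J+a$
and $k_a=2j+5$.

\begin{lemma}
\label{lem:stable}
Consider a clustering of this point set with at most $k_a$ clusters and
cost at most $\OPT_{k_a}+\zeta\kappa/50$. It has exactly $k_a$ clusters,
and no two anchors share a cluster. The cluster of the anchor $4$
contains exactly the points $4+q^i$ with $i\ge p_0+a$, and symmetrically
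for $-4$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:add}, the cluster formed by the anchor $4$ and the
points $4+q^i$ with $p\le i<m$ costs
\[
E_0(q^{2p}-q^{2m})-\frac{\eta\,(q^p-q^m)^2}{1+(m-p)/M}
=Eq^{2p}-E_0q^{2m}+\xi,
\]
where $0\le\xi\le\eta(2q^m+m/M)\le\zeta\kappa/100$. A clustering that
separates the anchors thus consists of a $j_1$-solution on the left and
a $j_2$-solution on the right, where $j_1+j_2+5$ is its number of
clusters. Its cost is the sum of their costs, minus $2E_0q^{2m}$, plus
an error in $[0,\zeta\kappa/50]$. An optimal $j$-solution has reach
$p_0+a<m$, and can be used on both sides. Hence,
\[
\OPT_{k_a}\le2G(j)-2E_0q^{2m}+\zeta\kappa/50<1.
\]
A cluster with two anchors costs at least $2M$, so the given clustering
separates the anchors. Its two solutions then have total cost at most
$2G(j)+\zeta\kappa/25$.

We have $j_1+j_2\le2j$. If $(j_1,j_2)\ne(j,j)$, then the smaller of the
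two is $j-d$ for some $d\ge1$, and the larger is at most $j+d$. By
Lemma~\ref{lem:transform}, the total cost would exceed $2G(j)$ by at
least
\[
(q^{-2d}+q^{2d}-2)\,G(j)\ \ge\ (q^{-1}-q)^2\,G(j)\ \ge\ \frac{G(J)}{16N^2}
\ \ge\ \frac{g}{16N}\ \ge\ \frac{\kappa}{16},
\]
which is impossible. So $j_1=j_2=j$, and both solutions have reach
$p_0+a$ by Lemma~\ref{lem:isolate}. \qed
\end{proof}

With $p=p_0+a$, the cluster of the anchor $4$ has centroid
$c_a=4+N(q^p-q^m)/(M+m-p)$, which is at most $4+q^p/2$. Passing from $a$
to $a+1$ removes the point $4+q^p$, and so lowers the centroid by at
least $q^m/(2(M+m))$. The same lower bound holds for $c_N-4$. Finally,
we divide all weights by $M$, which also divides all costs by $M$. We
take $\mu$ to be the largest power of two not exceeding
$\zeta\kappa/(50M)$ and $q^m/(2(M+m))$, and compute the values
$\OPT_{k_a}(\Sk)$ by dynamic programming. This completes the proof of
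Lemma~\ref{lem:skeleton}.

\section{\label{sec:unweighted}Lower Bound for Unweighted Points}

Without weights we start from equally spaced points, which have many
optimal clusterings. A small perturbation of the partial sums turns the
choice among them into a path problem on an array of our choice.

\subsection{Balanced Paths}

Let $A[0..n]$ be an array of integers of absolute value at most $H$,
where $H\ge1$ and $A[0]=A[n]=0$. A \emph{$k$-path} is a sequence
$0=v_0<v_1<\cdots<v_k=n$. It is \emph{balanced} if every \emph{step}
$v_t-v_{t-1}$ equals $L$ or $L+1$, where $L=\lfloor n/k\rfloor$ is the
\emph{stride}. Its \emph{score} is
\[
\sum_{t=1}^{k-1}(v_{t+1}-v_{t-1})\,A[v_t].
\]
Let $\sigma_k$ be the least score of a balanced $k$-path.

\begin{lemma}
\label{lem:score}
Let $Q=100nH^2$, and consider the unweighted points $x_i=Qi+A[i]-A[i-1]$
for $1\le i\le n$. After $\Oh(n)$ preprocessing, $\sigma_k$ can be
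recovered with $\Oh(1)$ operations from any number within $1$ of
$\OPT_k$.
\end{lemma}

\begin{proof}
The points are increasing, since $Q>4H$. So clusterings correspond to
$k$-paths. The cluster $x_{i+1},\ldots,x_j$, of size $\ell=j-i$, has sum
$Q\ell(i+j+1)/2+A[j]-A[i]$. Its cost is therefore
\[
\sum_{u=i+1}^{j}(x_u^2-Q^2u^2)+Q^2\,\frac{\ell^3-\ell}{12}
-Q(i+j+1)(A[j]-A[i])-\frac{(A[j]-A[i])^2}{\ell}.
\]
We add this up over the clusters, and collect the coefficient of each
$A[v_t]$ in the third term. The total cost is
\[
C_0+\frac{Q^2}{12}\sum_{t=1}^k(v_t-v_{t-1})^3+Q\cdot\mathrm{score}-R,
\]
where $C_0=\sum_{u}(x_u^2-Q^2u^2)-Q^2n/12$ and $0\le R\le4nH^2=Q/25$. By
strict convexity, the sum of cubes is minimized exactly by the balanced
paths, which have $n-kL$ steps of length $L+1$. For any other path it is
larger by at least $1$. Every score is an integer of absolute value at
most $2nH$, and $Q^2/12>4nHQ+Q/25$. Hence, an optimal clustering is a
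balanced path of score $\sigma_k$. To find $\sigma_k$ we subtract the
first two terms, divide by $Q$, and round. \qed
\end{proof}

\subsection{Hiding Negative Triples in the Array}

Suppose that we are given $N$ \emph{tasks}. Each consists of arrays
$X[0..N-1]$, $Y[0..2N-2]$ and $Z[0..N-1]$, with entries of absolute
value at most $U$. We want to know whether some task has a negative
triple. Set
\[
D=32N,\qquad n=4D^2+6ND=4288N^2,\qquad H=nU.
\]
For $0\le b<N$, the task $b$ owns five consecutive \emph{blocks} of $D$
positions each, numbered $0$ to $4$ and starting at $o=2D^2+6bD$. All
positions outside these blocks hold $0$. Thus, consecutive tasks are
separated by $D$ zeros, and the array begins and ends with at least
$2D^2$ zeros. The blocks of a task are filled as follows:
\begin{enumerate}
\item Every multiple of $4$ holds $0$. In blocks $0$ and $4$, every even
  position holds~$0$.
\item Write $\langle t,e\rangle=o+tD+16N+4e+2$. The \emph{data
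  positions} $\langle1,2i\rangle$, $\langle2,j\rangle$ and
  $\langle3,2l\rangle$ hold $X[i]$, $Y[j]$ and $Z[l]$, respectively.
\item Every other position is a \emph{wall}, and holds $H$.
\end{enumerate}

We call $k$ \emph{admissible} if its stride $L$ is divisible by $4$ and
$|L-D|<4N$. Then $k<n/(28N)<3\sqrt n$, and both $L$ and $L+1$ differ
from $D$ by less than $4N$. A data position lies at an offset between
$16N$ and $24N$ in its block. So one step from it, in either direction,
leads to the adjacent block. A second step leads to the $D$ positions
beyond that block.

\begin{lemma}
\label{lem:sound}
If no task has a negative triple, then $\sigma_k\ge0$ for every
admissible~$k$.
\end{lemma}

\begin{proof}
A path that visits a wall has score at least $2H-2nU=0$. So consider a
balanced path that avoids the walls, and suppose that it visits a data
position in block $t$. The next position lies in block $t+1$, and is
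congruent to $2$ or $3$ modulo $4$. Odd positions are walls, so the step
is $L$. If $t+1\le3$, then the next position is again a data position.
The same argument applies to the previous position.

Hence, the data positions on the path fall into groups of three
consecutive positions $\langle1,2i\rangle$, $\langle2,j\rangle$,
$\langle3,2l\rangle$ of one task, and the four steps incident to a group
all equal $L$. In particular $j-2i=2l-j$, so $j=i+l$. The group
contributes $2L(X[i]+Y[i+l]+Z[l])\ge0$ to the score, and all other
positions contribute $0$. \qed
\end{proof}

\begin{lemma}
\label{lem:complete}
If some task has a negative triple, then $\sigma_k<0$ for some
admissible~$k$.
\end{lemma}

\begin{proof}
Let $(i,i+l,l)$ be the triple, and set $L=D+4(l-i)$ and
$v=\langle1,2i\rangle-L$. The path will contain $v,v+L,\ldots,v+4L$. The
first and last of these are even positions of blocks $0$ and $4$. The
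other three are the data positions of the triple, and contribute
$2L(X[i]+Y[i+l]+Z[l])<0$.

To the left of $v$ we take two steps of length $L+1$. The first lands
among the $D$ zeros preceding the task. The second lands on
$u=v-2(L+1)$, which is a multiple of $4$. Let $\rho=u\bmod L$, which is
also a multiple of $4$. We begin the path with $\rho$ steps of length
$L+1$. Since $\rho(L+1)<L^2<1296N^2$, which is less than both $2D^2$ and
$u$, these steps stay among the initial zeros and do not pass $u$. As
$\rho(L+1)\equiv u\pmod L$, we can continue to $u$ with steps of length
$L$. These visit only multiples of $4$, which hold $0$.

Since $4$ divides $n$, the path can be completed from $v+4L$ to $n$
symmetrically. All of its steps are $L$ or $L+1$, and at least one is
$L$. So its number of steps $k$ satisfies $\lfloor n/k\rfloor=L$, and is
admissible. \qed
\end{proof}

Now suppose that we want to detect a negative triple in arrays of length
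$s$. After padding them with large entries we can assume that $s=t^3$.
We cut both $X$ and $Z$ into $t$ pieces of length $N=t^2$. Each pair of
pieces, together with the corresponding $2N-1$ entries of $Y$, forms a
task. There are $t^2=N$ tasks. By Lemmas~\ref{lem:score},
\ref{lem:sound} and~\ref{lem:complete}, the answer can be read off the
first $3\sqrt n$ values of the cost curve of $n=\Theta(s^{4/3})$
unweighted points. If $U$ is polynomially bounded then so are the
points, and we construct them in $\Oh(n)$ time. A running time of
$\Oh(n^{3/2-\varepsilon})$ for the curve would thus give
$\Oh(s^{2-4\varepsilon/3}+s^{4/3})$ for negative triples. Together with
Lemma~\ref{lem:decision}, this answers the question of Gr{\o}nlund et
al.:

\begin{theorem}
\label{thm:unweighted}
Assume the min-plus convolution hypothesis. For every $\varepsilon>0$
there is a $c$ such that no algorithm computes $\OPT_k$ for all
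$k\le3\sqrt n$, for $c$-bounded unweighted point sets, in
$\Oh(n^{3/2-\varepsilon})$ time.
\end{theorem}

\begin{remark}
The exponents in Theorems~\ref{thm:weighted} and~\ref{thm:unweighted}
both match Wu's algorithm. For the \emph{whole} curve of an
\emph{unweighted} point set, however, we only show that the exponent
lies between $3/2$ and $2$. We do not know its exact value.
\end{remark}

\section{\label{sec:application}Application to Range Queries}

The structure of~\cite{GN14} is built in linear time, and then returns
an optimal $k$-cover for any $k$ in $\Oh(k)$ time. Nothing similar is
possible for weighted $k$-means. Suppose that a structure is built in
$P$ time and returns $\OPT_k$, for any $k\le K=\lceil n^\alpha\rceil$,
in $T$ time. Under the 3SUM hypothesis, Theorem~\ref{thm:weighted} gives
$P+KT\ge(nK)^{1-o(1)}$. So, up to subpolynomial factors, either the
construction is as slow as computing all the answers~\cite{W91}, or a
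query is as slow as starting from scratch~\cite{CL26}.

One might hope to do better by fixing $k$ and varying the range instead.
A \emph{range $k$-means query} $[i,j]$ asks for the optimal cost of
clustering $x_i,\ldots,x_j$ with $k$ clusters. Even prefixes turn out to
be hard.

\begin{lemma}
\label{lem:prefix}
Given a polynomially bounded integer point set and $K\le n$, we can
append $K-1$ polynomially bounded integer points of unit weight so that,
for $0\le i<K$, the range $K$-means query $[1,n+i]$ returns the value
$\OPT_{K-i}$ of the original set.
\end{lemma}

\begin{proof}
Append the points $x_n+\Lambda,\ldots,x_n+(K-1)\Lambda$, where $\Lambda$
is an integer with $\Lambda^2/2>\OPT_1$. All weights are at least $1$,
so a cluster containing a new point and any other point costs at least
$\Lambda^2/2$. Hence, the $i$ new points in the range are singletons in
an optimal clustering, which leaves $K-i$ clusters for the rest. \qed
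\end{proof}

The same idea applies to the graph of Section~\ref{sec:monge}, with
$h=\lfloor n/4\rfloor$. We extend it to the vertices $0,\ldots,n+2h$
using~(\ref{eq:monge}), with $g_v=n^3$ for $v\ge n$ and with $\Lambda$
sufficiently large. A shortest path from $0$ to $n+2(h-a)$ with $2h+2$
links skips no vertex $v\ge n$, so it reaches $n$ after $2a+2$ links.
Lemma~\ref{lem:ties} and the argument following it then apply unchanged.
We conclude:

\begin{theorem}
\label{thm:range}
The lower bounds of Theorems~\ref{thm:weighted} and~\ref{thm:unweighted}
also hold, under the same hypotheses, for the total time to preprocess a
point set and answer $K$ range $K$-means queries, where
$K=\Theta(n^\alpha)$ and $K=\Theta(\sqrt n)$, respectively. Moreover,
for some $k=\Theta(n)$, computing the weights of shortest $k$-link paths
from one source to all targets of a Monge graph requires $\Omega(n^2)$
probes.
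\end{theorem}

\newpage
\appendix

\section{\label{app:rounding}Rounding to Integers}

The point set of Lemma~\ref{lem:light} has $n\ge N$ points, with
coordinates in $[-5,5]$ and weights in $[\delta/2,1]$, where
$1/\delta=(nU)^{\Oh(1)}$. Consecutive points are at least
$(nU)^{-\Oh(1)}$ apart. Let $\Gamma$ be a sufficiently large constant
power of $nU$. We replace each coordinate and weight by a multiple of
$1/\Gamma$ at distance at most $2/\Gamma$. The weights remain positive,
and the order of the points is unchanged. For any fixed centres in
$[-6,6]$ the objective changes by $\Oh(n/\Gamma)$, and hence so does
every $\OPT_k$.

We then multiply all coordinates and weights by $\Gamma$. This makes
them integers, and multiplies all costs by $\Gamma^3$. So an answer with
additive error $1$ for the integer instance determines the original
$\OPT_k$ to within $\Oh(n/\Gamma)\le\delta^2/10$.

The light points and the numbers $e_a$ are obtained from polynomially
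bounded quantities by taking sums, products of a constant number of
factors, and quotients with denominators at least $1$. To compute them
to within $1/\Gamma$, it therefore suffices to round the data of
Lemma~\ref{lem:skeleton} once, to $\Oh(\log(nU))$ bits. For
$U=n^{\Oh(1)}$, each operation then takes constant time. The total error
is at most $3\delta^2/10$, which is less than half of the gap in
Lemma~\ref{lem:light}.

\section{\label{app:covers}Covers as Paths in a Monge Graph}

Let $C[0..n]$ be the partial sums of an array, and let $F(i,j)$ be the
maximum of $C[y]-C[x]$ over $i\le x\le y\le j$. With $w=-F$, a shortest
$k$-link path describes a best collection of at most $k$ disjoint
segments. To see that $w$ is Monge, take $i<i'<j<j'$, and let $(x,y)$
and $(x',y')$ attain $F(i,j')$ and $F(i',j)$. If $y\le j$, then
$F(i,j)\ge F(i,j')$ and $F(i',j')\ge F(i',j)$. The case $x\ge i'$ is
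symmetric. Otherwise, $(x,y')$ is feasible for $F(i,j)$, and $(x',y)$ is
feasible for $F(i',j')$. In every case we obtain $F(i,j)+F(i',j')\ge
F(i,j')+F(i',j)$.

\end{document}
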